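\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}

\numberwithin{equation}{section}

\begin{document}

\title[Parseval's Identity and Modulus of Continuity for the Wave Equation]
{Parseval's Identity and the Exact Modulus of Continuity for the Stochastic Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee and Xiao on the exact uniform
modulus of continuity of the linear stochastic wave equation. Gaussian
concentration reduces the theorem to an estimate of an expectation, and this
estimate follows from Parseval's identity and Jensen's inequality.
\end{abstract}

\maketitle

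\section{Introduction}

Fix an integer $k \ge 1$, and suppose that $0 < \beta < k \wedge 2$ or that
$k = \beta = 1$. Let $u$ be the random field solution of
\begin{equation}\label{eq:wave}
\begin{cases}
\displaystyle \frac{\partial^2}{\partial t^2} u(t,x) = \Delta u(t,x) + \dot W(t,x),
\quad t \ge 0,\ x \in \R^k,\\[6pt]
\displaystyle u(0,x) = \frac{\partial}{\partial t} u(0,x) = 0.
\end{cases}
\end{equation}
The centered Gaussian noise $\dot W$ has covariance $\delta(t-s)|x-y|^{-\beta}$
in the first case and is space-time white noise in the second. The solution was
constructed by Walsh \cite{Walsh} and Dalang \cite{D99}, and two-sided bounds for
the variance of its increments were obtained by Dalang and Sanz-Sol\'e
\cite{DS10}. Lee and Xiao \cite[Theorem 3.1]{LX19} found its exact uniform
modulus of continuity, jointly in $t$ and $x$. The purpose of this note is to
give a simpler proof of their theorem.

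The difficulty lies in the lower bound. In \cite{LX19} it is derived from an
integral form of strong local nondeterminism, by successive conditioning,
Gaussian tail estimates and the Borel--Cantelli lemma. A zero-one law based on
the Karhunen--Lo\`eve expansion then shows that the limit is not random. This
scheme goes back to Meerschaert, Wang and Xiao \cite{MWX13}. More recently,
Chen, Lee and Xia \cite{CLX} used strong local nondeterminism to treat the time
and space variables separately for a class of equations that contains
\eqref{eq:wave}. Lee and Zhang \cite{LZ} gave a general criterion that does not
require local nondeterminism, and theirs is the work closest in aim to this note.
They assume two-sided variance bounds and a correlation bound for pairs of
increments, and they argue through Slepian's lemma, tail estimates and the
zero-one law. To use their criterion for $u$, one must still verify these
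hypotheses.

Our argument rests on Proposition \ref{prop:var}. It says that, at a fixed time
and at equally spaced points of a line, the values of $u$ are distributed as a
Gaussian vector plus independent, identically distributed noise of the same order
as an increment of $u$. This is a consequence of Parseval's identity. In the proof
of Theorem \ref{th:mod}, concentration identifies the almost sure limit with a
limit of expectations, and Jensen's inequality then lets us discard everything
except the independent noise. No conditional variances, correlation estimates or
lower tail estimates for $u$ are needed. Apart from the covariance of $u$, we
quote only Dudley's entropy bound, the Gaussian concentration inequality and the
size of the maximum of independent normal variables. The local nondeterminism
inequality of \cite{LX19}, which has other applications, is neither used nor
reproved.

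The individual devices are classical. Our use of Parseval's identity is the usual
way of bounding the smallest eigenvalue of a Toeplitz matrix \cite{GS}. Comparing
Gaussian vectors by splitting off an independent summand goes back at least to
Anderson \cite{A55}. For the use of concentration in the study of moduli of
continuity, see Marcus and Rosen \cite[Chapter 7]{MR}. The upper bound comes from
metric entropy, as it does in \cite{LX19}.

\section{Variance Bounds}

Put $H = (2-\beta)/2$, so that $0 < H < 1$. The solution of \eqref{eq:wave} is the
stochastic convolution of the noise with the wave kernel, whose spatial Fourier
transform is $\sin(t|\xi|)/|\xi|$. For $p = (t,x)$, write
\[
f_p(s,\xi) = e^{-i x\cdot \xi}\, \sin\big((t-s)_+|\xi|\big),
\qquad s \ge 0,\ \xi \in \R^k.
\]
By the isometry for the stochastic integral \cite{D99}, $u$ is a centered Gaussian
field, and for all points $p_1, \dots, p_m$ and real numbers
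$\alpha_1, \dots, \alpha_m$,
\begin{equation}\label{eq:iso}
\E\bigg[\Big(\sum_{j=1}^m \alpha_j u(p_j)\Big)^2\bigg]
= c \int_0^\infty ds \int_{\R^k} \Big|\sum_{j=1}^m \alpha_j f_{p_j}(s,\xi)\Big|^2
\frac{d\xi}{|\xi|^{k+2H}},
\end{equation}
where $c = c_{k,\beta} > 0$. This formula is all that we use about the equation.
Let
\[
\sigma(p,q) = \E\big[(u(p)-u(q))^2\big]^{1/2}
\]
be the canonical metric, and let $e_1 = (1,0,\dots,0) \in \R^k$.

\begin{proposition}\label{prop:var}
For $0 < a < a' < \infty$ there are constants $C_1, C_2 \in (0,\infty)$, depending
only on $a$, $a'$, $k$ and $\beta$, with the following properties.
\begin{enumerate}
\item[(i)] $\sigma(p,q) \le C_1 |p-q|^H$ for all $p, q \in [0,a'] \times \R^k$.
\item[(ii)] For all $0 < h \le a$, $m \ge 1$ and $\alpha_1, \dots, \alpha_m \in \R$,
\[
\E\bigg[\Big(\sum_{j=1}^m \alpha_j u(a, jhe_1)\Big)^2\bigg]
\ge C_2^2\, h^{2H} \sum_{j=1}^m \alpha_j^2.
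\]
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:split}
Part (ii) says that the covariance matrix of $U = (u(a,jhe_1))_{1 \le j \le m}$
remains nonnegative definite after $C_2^2h^{2H}$ is subtracted from its diagonal.
Let $Y$ be a centered Gaussian vector whose covariance is the resulting matrix,
and let $Z$ be a standard normal vector in $\R^m$ independent of $Y$. Then
\begin{equation}\label{eq:split}
U \overset{d}{=} Y + C_2 h^H Z.
\end{equation}
This takes the place of local nondeterminism. Part (i) is known
\cite[Proposition 4.1]{DS10}, and we include its short proof.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:var}]
(i) Let $r = |p-q| > 0$. The difference $f_p - f_q$ vanishes for $s > a'$, and its
modulus is at most $2\min\{1, r|\xi|\}$. By \eqref{eq:iso} and the substitution
$\eta = r\xi$,
\[
\sigma(p,q)^2 \le 4ca'\, r^{2H} \int_{\R^k} \min\{1, |\eta|^2\}\,
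\frac{d\eta}{|\eta|^{k+2H}}.
\]
The integral converges because $0 < H < 1$.

(ii) Let $Q = [1, 1+2\pi]^k$. If $h\xi \in Q$, then $|\xi| \ge 1/h \ge 1/a$, and so
\[
\int_0^a \sin^2\big((a-s)|\xi|\big)\, ds
= \frac a2 - \frac{\sin(2a|\xi|)}{4|\xi|} \ge \frac a4.
\]
Keep only these frequencies in \eqref{eq:iso} and substitute $\eta = h\xi$. Since
$|\eta| \le 8\sqrt k$ on $Q$, we get
\[
\E\bigg[\Big(\sum_{j=1}^m \alpha_j u(a, jhe_1)\Big)^2\bigg]
\ge \frac{ca\, h^{2H}}{4(8\sqrt k)^{k+2H}}
\int_Q \Big|\sum_{j=1}^m \alpha_j e^{-ij\eta_1}\Big|^2 d\eta.
\]
By Parseval's identity, the last integral equals $(2\pi)^k \sum_{j=1}^m \alpha_j^2$.
\end{proof}

\section{The Exact Uniform Modulus of Continuity}

We recall two standard facts about a centered Gaussian family
$\{X(p), p \in T\}$ with canonical metric $d$.

\smallskip
\noindent\emph{Dudley's entropy bound} (\cite[Theorem 2.1]{Dudley}; see also
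\cite[Theorem 1.3.5]{AT07}). Let $N(r)$ be the least number of $d$-balls of radius
$r$ that cover $T$. If $\int_0^1 \sqrt{\log N(r)}\,dr < \infty$, then there are a
version of $X$ and an a.s.\ finite random variable $M$ such that
\begin{equation}\label{eq:dudley}
|X(p) - X(q)| \le M \int_0^{d(p,q)} \sqrt{\log N(r)}\, dr
\quad \text{for all } p, q \in T.
\end{equation}

\noindent\emph{Gaussian concentration} (\cite[Section 7.1]{Ledoux}). Suppose that
$T$ is countable, that $S = \sup_{p} X(p)$ is a.s.\ finite, and that
$\E[X(p)^2] \le v$ for all $p$. Then $S$ is integrable and
\begin{equation}\label{eq:borell}
\P\big(|S - \E S| > \lambda\big) \le 2e^{-\lambda^2/(2v)}
\quad \text{for all } \lambda > 0.
\end{equation}

We can now prove \cite[Theorem 3.1]{LX19}. As usual, $u$ denotes the continuous
version of the solution, whose existence is part of the proof.

\begin{theorem}\label{th:mod}
Fix $0 < a < a' < \infty$ and $0 < b < \infty$, and put
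$I = [a,a'] \times [-b,b]^k$ and $\phi(r) = r\sqrt{\log(1+r^{-1})}$. There exists
a constant $K \in (0,\infty)$ such that
\begin{equation}\label{eq:main}
\lim_{\varepsilon \to 0+}\
\sup_{\substack{p, q \in I,\\ 0 < \sigma(p,q) \le \varepsilon}}
\frac{|u(p) - u(q)|}{\phi(\sigma(p,q))} = K \quad \text{a.s.}
\end{equation}
\end{theorem}

\begin{proof}
Denote the supremum in \eqref{eq:main} by $J(\varepsilon)$. By concavity of the
logarithm, $r\log(1+r^{-1})$ increases with $r > 0$. It follows that $\phi$ is
increasing, and that for all $\delta > 0$,
\begin{equation}\label{eq:phi}
\int_0^\delta \sqrt{\log(1+r^{-1})}\, dr
\le \sqrt{\delta \log(1+\delta^{-1})} \int_0^\delta \frac{dr}{\sqrt r}
= 2\phi(\delta).
\end{equation}

First, $J(\varepsilon)$ is finite. By Proposition \ref{prop:var}(i), the covering
numbers of $(I,\sigma)$ satisfy $N(r) \le C(1+r^{-1})^{(k+1)/H}$. Hence
$\log N(r) \le C' \log(1+r^{-1})$ for $r$ up to the $\sigma$-diameter of $I$. By
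\eqref{eq:dudley} and \eqref{eq:phi}, $u$ has a continuous version on $I$, and
$J(\varepsilon) \le 2\sqrt{C'}M < \infty$ a.s.

Next, the limit is a finite constant. Since $p$ and $q$ can be interchanged,
$J(\varepsilon)$ is the supremum of the centered Gaussian variables
$(u(p)-u(q))/\phi(\sigma(p,q))$, and by continuity countably many pairs $(p,q)$
suffice. Their variances are at most $1/\log(1+\varepsilon^{-1})$, which tends to
$0$ with $\varepsilon$. By \eqref{eq:borell}, $\E J(\varepsilon)$ is finite and
$J(\varepsilon) - \E J(\varepsilon) \to 0$ in probability. Both $J(\varepsilon)$
and $\E J(\varepsilon)$ are nonnegative and monotone in $\varepsilon$, so
\eqref{eq:main} holds with
\[
K = \lim_{\varepsilon \to 0+} \E J(\varepsilon) < \infty.
\]

It remains to show that $K > 0$. Take $n$ so large that $h = b/(2n) \le a$, and
let $U = (u(a,jhe_1))_{1 \le j \le 2n}$. The points $(a,jhe_1)$ lie in $I$, and
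consecutive ones are at $\sigma$-distance at most $\varepsilon_n := C_1h^H$.
Since $\phi$ is increasing,
\[
\phi(\varepsilon_n) J(\varepsilon_n) \ge F(U), \qquad \text{where }\
F(y) = \max_{1 \le j \le n} |y_{2j} - y_{2j-1}|.
\]
The function $F$ is convex. Apply \eqref{eq:split}, and then Jensen's inequality
in the centered vector $Y$ with $Z$ held fixed:
\[
\phi(\varepsilon_n)\, \E J(\varepsilon_n) \ge \E F(Y + C_2h^HZ)
\ge C_2h^H\, \E F(Z) = \sqrt2\, C_2 h^H\, \E \max_{1 \le j \le n} |Z_j|.
\]
The equality holds because the $Z_{2j} - Z_{2j-1}$ are independent $N(0,2)$
variables. As $n \to \infty$, we have $\E\max_{j \le n}|Z_j| \sim \sqrt{2\log n}$
and $\phi(\varepsilon_n) \sim C_1h^H\sqrt{H\log n}$. Therefore
\[
K = \lim_{n \to \infty} \E J(\varepsilon_n) \ge \frac{2C_2}{C_1\sqrt H} > 0.
\qedhere
\]
\end{proof}

\begin{remark}
By \eqref{eq:iso}, the law of $u$ is invariant under rigid motions of the space
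variable. The same proof therefore gives \eqref{eq:main} for every compact set
$I \subset [0,\infty) \times \R^k$ that contains a nondegenerate line segment lying
in some $\{t\} \times \R^k$ with $t > 0$. In particular, Theorem \ref{th:mod}
remains true for $a = 0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT07}
R.~J. Adler and J.~E. Taylor, \emph{Random Fields and Geometry}, Springer,
New York, 2007.

\bibitem{A55}
T.~W. Anderson, The integral of a symmetric unimodal function over a symmetric
convex set and some probability inequalities, \emph{Proc. Amer. Math. Soc.}
\textbf{6} (1955), 170--176.

\bibitem{CLX}
L.~Chen, C.~Y. Lee and P.~Xia, Strong local nondeterminism for stochastic
time-fractional slow and fast diffusion equations, preprint (2026),
arXiv:2602.05317.

\bibitem{D99}
R.~C. Dalang, Extending the martingale measure stochastic integral with
applications to spatially homogeneous s.p.d.e.'s, \emph{Electron. J. Probab.}
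\textbf{4} (1999), no.~6.

\bibitem{DS10}
R.~C. Dalang and M.~Sanz-Sol\'e, Criteria for hitting probabilities with
applications to systems of stochastic wave equations, \emph{Bernoulli}
\textbf{16} (2010), 1343--1368.

\bibitem{Dudley}
R.~M. Dudley, Sample functions of the Gaussian process, \emph{Ann. Probab.}
\textbf{1} (1973), 66--103.

\bibitem{GS}
U.~Grenander and G.~Szeg\H{o}, \emph{Toeplitz Forms and Their Applications},
University of California Press, Berkeley, 1958.

\bibitem{Ledoux}
M.~Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical
Society, Providence, 2001.

\bibitem{LX19}
C.~Y. Lee and Y.~Xiao, Local nondeterminism and the exact modulus of continuity
for stochastic wave equation, \emph{Electron. Commun. Probab.} \textbf{24} (2019),
arXiv:1906.07308.

\bibitem{LZ}
C.~Y. Lee and T.~Zhang, Sharp moduli of continuity for Gaussian fields and
stochastic PDEs via correlation bounds, preprint (2026), arXiv:2607.20956.

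\bibitem{MR}
M.~B. Marcus and J.~Rosen, \emph{Markov Processes, Gaussian Processes, and Local
Times}, Cambridge University Press, Cambridge, 2006.

\bibitem{MWX13}
M.~M. Meerschaert, W.~Wang and Y.~Xiao, Fernique-type inequalities and moduli of
continuity for anisotropic Gaussian random fields, \emph{Trans. Amer. Math. Soc.}
\textbf{365} (2013), 1081--1107.

\bibitem{Walsh}
J.~B. Walsh, An introduction to stochastic partial differential equations,
\emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV--1984}, Lecture Notes
in Math. 1180, Springer, Berlin, 1986, 265--439.

\end{thebibliography}

\end{document}
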